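\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\ul}{u_{\lambda}}
\newcommand{\lc}{\lambda_{\mathrm{crit}}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[An eigenvector argument for critical cavitation loads]
{An eigenvector argument for lower bounds on critical cavitation loads
in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bevan and Deane that the dilation
$\ul(x)=\la x$ minimizes a class of polyconvex elastic energies, among
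deformations that may cavitate, when $\la$ obeys a certain bound. Subtracting
their null Lagrangian from the Jacobian term leaves $\det(\nabla u-\la\1)$. We
estimate this determinant pointwise, with the best constant, by applying
Hadamard's inequality in a basis that contains an eigenvector. The proof needs no
derivatives of singular values and no rigidity estimate. It also gives more: of
the two upper bounds in the original hypothesis, one is doubled and the other is
removed, and the stability estimate holds with an explicit constant that does not
depend on the domain.
\end{abstract}

\maketitle

\section{Introduction}

An elastic body whose boundary is stretched far enough can lower its energy by
opening a hole. The variational theory of this effect, known as cavitation, goes
back to Ball \cite{Ba82}. We are concerned here with stretches that are too small
to produce it. Let the body occupy $\om\subset\R^3$, and assign to a deformation
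$u:\om\to\R^3$ the energy
\begin{equation}\label{energy}
I(u)=\int_\om W(\nabla u)\,dx,\qquad W(A)=|A|^q+Z(\cof A)+h(\det A),
\end{equation}
where $2<q<3$ and the functions $Z$ and $h$ are convex. The problem is to find
$\la>0$ for which the dilation $\ul(x)=\la x$ satisfies
\begin{equation}\label{qc}
I(u)\geq I(\ul)\quad\text{whenever } u=\ul \text{ on }\partial\om.
\end{equation}
The supremum of such $\la$ is the critical load $\lc$.

M\"uller, Sivaloganathan and Spector \cite{MSS99} used an isoperimetric estimate
to prove \eqref{qc}, for maps obeying the invertibility condition (INV), when
$\la^{3-q}h'(\la^3)$ lies below a threshold. Bevan and Zeppieri \cite{BZ16} found
explicit conditions, for an energy with an additional quadratic term, by working
with the singular values $\la_j(A)$. Their starting point is the identity
\begin{equation}\label{singular}
\det A-\la^3=\prod_{j=1}^3(\la_j(A)-\la)+\la P(A)\qquad(\det A>0),
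\end{equation}
in which
\[
P(A)=\sum_{i<j}\la_i(A)\la_j(A)-\la\sum_j\la_j(A).
\]
The term $P$ is the difficult one. Bevan and Deane \cite{BD18} dealt with it, and
so dispensed with the quadratic term, by introducing the functions
\begin{equation}\label{NG}
N(A)=\tr\cof A-\la\tr A,\qquad G(A)=P(A)-N(A),
\end{equation}
the first of which is a null Lagrangian. Their main result,
\cite[Theorem 3.4]{BD18}, is that \eqref{qc} holds if
\begin{equation}\label{old}
0\leq\la^{3-q}h'(\la^3)\leq\frac{\kappa}{2}
\min\left\{y(q),\ \la^{2-q}M_2(\la,c^*)^{q-3}M_3(\la,c^*)^{2-q}\right\}.
\end{equation}
Here $\kappa$ is the convexity constant of $|A|^q$ recalled in \eqref{kappa}
below, and
\[
y(q)=(q-2)^{(2-q)/2}q^{q/2}.
\]
The number $M_2(\la,c)$ is the supremum of $|G(A)|/|A-\la\1|^2$ over
$|A-\la\1|\geq c$, the number $M_3(\la,c)$ is the supremum of
$|G(A)|/|A-\la\1|^3$ over $0<|A-\la\1|<c$, and $c^*$ is the fixed point of
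$c\mapsto M_2(\la,c)/M_3(\la,c)$. When \eqref{old} is strict, their theorem also
provides $C>0$ such that
\begin{equation}\label{stab}
I(u)-I(\ul)\geq C\int_\om|\nabla u-\la\1|^q+|G(\nabla u)|\,dx
\end{equation}
for all admissible $u$.

The proof in \cite{BD18} treats the product in \eqref{singular} and the function
$G$ separately, spending half of $\kappa$ on each. The product is handled by a
lemma from \cite{BZ16}. For $G$, the singular values are expanded to second order
at $\la\1$ and the resulting bounds are optimized over $c$. Estimate \eqref{stab}
requires, in addition, an argument from \cite{BZ16} based on geometric rigidity
\cite{FJM02}.

We avoid this separation by using the characteristic polynomial of $A$ in place
of \eqref{singular}. It reads
\begin{equation}\label{char}
\det A-\la^3=\det(A-\la\1)+\la N(A),
\end{equation}
so the only term to be estimated is $\det(A-\la\1)$. If this is negative while
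$\det A$ is positive, then $A-\la\1$ has a real eigenvalue in $(-\la,0)$. One of
the three factors in Hadamard's inequality can then be taken to be smaller than
$\la$, and this is why a power $q<3$ is able to control a cubic. The outcome is
that \eqref{qc} holds under the single condition
\begin{equation}\label{new}
0\leq\la^{3-q}h'(\la^3)\leq\kappa\,y(q).
\end{equation}

Several ingredients come from the earlier papers. The reduction by convexity is
that of \cite{MSS99,BZ16}, and the calibration $N$ is that of \cite{BD18}. For
positive diagonal matrices our estimate of $\det(A-\la\1)$, including the constant
$y(q)$, is the lemma of Bevan and Zeppieri quoted as \cite[Lemma 3.1]{BD18}. The
sum $H=\prod_j(\la_j-\la)+\la G$ is studied in \cite[Section 4]{BD18} by a
minimization over $SO(3)$; by \eqref{singular} and \eqref{char}, it equals
$\det(A-\la\1)$ when $\det A>0$. In a different problem, Gangbo, Jacobs and Kim
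\cite[Lemma 3.1]{GJK20} use a pointwise inequality of a similar kind, which bounds
the failure of convexity of $|\det A|$ by a quadratic. What we add is the direct
use of \eqref{char} together with the eigenvector argument.

Section \ref{matrix} contains the matrix inequalities. In Section \ref{bounds} we
integrate them to obtain Theorem \ref{main}, and we recover the theorem of Bevan
and Deane as Corollary \ref{BD}.

\subsection{Notation}
Throughout, $\om\subset\R^3$ is a bounded Lipschitz domain, $\la>0$ and $2<q<3$.
Matrices are real and $3\times3$, with $A\cdot B=\tr A^TB$ and $|A|^2=A\cdot A$.
We write $\1$ for the identity, $\cof A$ for the cofactor matrix, and
$\la_1(A)\leq\la_2(A)\leq\la_3(A)$ for the singular values. For every orthonormal
basis $v_1,v_2,v_3$ of $\R^3$,
\begin{equation}\label{hadamard}
|B|^2=|Bv_1|^2+|Bv_2|^2+|Bv_3|^2,\qquad |\det B|\leq|Bv_1|\,|Bv_2|\,|Bv_3|.
\end{equation}
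The second relation is Hadamard's inequality.

\section{Calibration and the function $\det(A-\la\1)$}\label{matrix}

Identity \eqref{char} is a rearrangement of the expansion
\[
\det(A-\la\1)=\det A-\la\tr\cof A+\la^2\tr A-\la^3.
\]
The following lower bound on this determinant is the main step of the proof.

\begin{lemma}\label{key}
If $\det A>0$, then
\begin{equation}\label{keyineq}
\det(A-\la\1)\geq-\frac{\la^{3-q}}{y(q)}\,|A-\la\1|^q.
\end{equation}
\end{lemma}

\begin{proof}
Let $B=A-\la\1$. We may assume that $\det B<0$. Since $\det(B+\la\1)>0$, there is
$t\in(0,\la)$ with $\det(B+t\1)=0$. Choose an orthonormal basis $v_1,v_2,v_3$ with
$Bv_1=-tv_1$, and put $a=|Bv_2|$ and $b=|Bv_3|$. By \eqref{hadamard},
\[
|B|^2=t^2+a^2+b^2,\qquad -\det B\leq tab.
\]
The weighted arithmetic--geometric mean inequality gives
\[
\frac{|B|^2}{q}=\frac{q-2}{q}\cdot\frac{t^2}{q-2}+\frac{a^2}{q}+\frac{b^2}{q}
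\geq\left(\frac{t^2}{q-2}\right)^{(q-2)/q}(ab)^{2/q},
\]
that is, $|B|^q\geq y(q)\,t^{q-2}ab$. As $\la^{3-q}\geq t^{3-q}$, we conclude that
\[
\la^{3-q}|B|^q\geq y(q)\,tab\geq-y(q)\det B.\qedhere
\]
\end{proof}

The constant in \eqref{keyineq} cannot be improved, as one sees by taking
$B=\diag(-t,a,a)$ with $a=t/\sqrt{q-2}$ and letting $t$ increase to $\la$.

The function $G$ plays no part in our proof of \eqref{qc}. We need the next lemma
only because $G$ appears in the statement of \eqref{stab}.

\begin{lemma}\label{Gbound}
If $\det A>0$, then $|G(A)|\leq36\la^{2-q}|A-\la\1|^q$.
\end{lemma}

\begin{proof}
Let $r=|A-\la\1|$. Every unit vector $v$ satisfies
$\bigl||Av|-\la\bigr|\leq r$, so $|\la_j(A)-\la|\leq r$ for each $j$. Identity
\eqref{singular} follows from $\det A=\la_1(A)\la_2(A)\la_3(A)$ by expanding the
product, and comparing it with \eqref{char} gives
\[
\la G(A)=\det(A-\la\1)-\prod_{j=1}^3(\la_j(A)-\la).
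\]
Hence, if $r\leq\la$, then $|G(A)|\leq2r^3/\la\leq2\la^{2-q}r^q$.

If $r\geq\la$, then the singular values of $A$ and the lengths of its columns are
at most $2r$, and so the entries of $\cof A$ have modulus at most $4r^2$. Thus
$|P(A)|$ and $|N(A)|$ are each at most $12r^2+6\la r\leq18r^2$, and
$|G(A)|\leq36r^2\leq36\la^{2-q}r^q$.
\end{proof}

\section{Lower bounds on $\lc$}\label{bounds}

Let $W$ and $I$ be given by \eqref{energy}. As in \cite{BD18}, we assume that
$Z:\R^{3\times3}\to[0,+\infty)$ is convex and that $h:\R\to[0,+\infty]$ satisfies:
\begin{itemize}
\item[(H1)] on $(0,+\infty)$, $h$ is convex and continuously differentiable;
\item[(H2)] $h(t)\to+\infty$ as $t\to0+$, and $\liminf_{t\to+\infty}h(t)/t>0$;
\item[(H3)] $h=+\infty$ on $(-\infty,0]$.
\end{itemize}
A map $u\in W^{1,q}(\om,\R^3)$ is \emph{admissible} if it has the same trace as
$\ul$ and $I(u)<+\infty$. By (H3), such a map has $\det\nabla u>0$ almost
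everywhere.

We use two standard facts. The first is the uniform convexity of $|A|^q$
\cite[Lemma A.1]{MSS99}: there is a constant $\kappa$, with
$2^{2-q}\leq\kappa\leq q2^{1-q}$, such that
\begin{equation}\label{kappa}
|A|^q\geq|F|^q+q|F|^{q-2}F\cdot(A-F)+\kappa|A-F|^q
\end{equation}
for all matrices $A$ and $F$. This is the constant in \eqref{old}, although any
$\kappa>0$ for which \eqref{kappa} holds will serve below. The second is that
\begin{equation}\label{null}
\int_\om(\nabla u-\la\1)\,dx=0,\qquad\int_\om(\cof\nabla u-\la^2\1)\,dx=0
\end{equation}
whenever $u-\ul\in H^1_0(\om,\R^3)$. Indeed, for smooth $u$ the entries of
$\nabla u$ and $\cof\nabla u$ are divergences, which gives \eqref{null} when
$u-\ul\in C_c^\infty(\om,\R^3)$, and both integrals are continuous on $H^1$.

\begin{theorem}\label{main}
Suppose that $0\leq\la^{3-q}h'(\la^3)\leq\kappa\,y(q)$, and let
\[
\delta=\kappa-\frac{\la^{3-q}h'(\la^3)}{y(q)}\geq0.
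\]
Then $I(u)\geq I(\ul)$ for every $u\in H^1(\om,\R^3)$ with the same trace as
$\ul$, and so $\la\leq\lc$. Moreover, every admissible $u$ satisfies
\begin{equation}\label{mainineq}
I(u)-I(\ul)\geq\delta\int_\om|\nabla u-\la\1|^q\,dx
\geq\frac{\delta}{1+36\la^{2-q}}\int_\om|\nabla u-\la\1|^q+|G(\nabla u)|\,dx.
\end{equation}
\end{theorem}

\begin{proof}
Let $S$ be a subgradient of $Z$ at $\la^2\1$, and define
\[
L(A)=q|\la\1|^{q-2}\la\1\cdot(A-\la\1)+S\cdot(\cof A-\la^2\1)+\la h'(\la^3)N(A).
\]
Suppose that $\det A>0$. By \eqref{kappa}, the convexity of $Z$ and $h$, and
\eqref{char},
\[
W(A)-W(\la\1)\geq L(A)+\kappa|A-\la\1|^q+h'(\la^3)\det(A-\la\1).
\]
Since $h'(\la^3)\geq0$, Lemma \ref{key} turns this into
\begin{equation}\label{pointwise}
W(A)-W(\la\1)\geq L(A)+\delta|A-\la\1|^q.
\end{equation}

Now let $u$ be admissible. The function $L$ is affine in $(A,\cof A)$ and vanishes
at $\la\1$, so $\int_\om L(\nabla u)\,dx=0$ by \eqref{null}. Integrating
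\eqref{pointwise} with $A=\nabla u$ gives the first inequality in
\eqref{mainineq}, and Lemma \ref{Gbound} gives the second. Finally, since
$W(A)\geq|A|^q$, a map in $H^1(\om,\R^3)$ with the trace of $\ul$ is either
admissible or has infinite energy. In both cases $I(u)\geq I(\ul)$.
\end{proof}

\begin{corollary}[cf.\ {\cite[Theorem 3.4]{BD18}}]\label{BD}
Suppose that $\la$ satisfies \eqref{old}. Then $I(u)\geq I(\ul)$ for every
$u\in H^1(\om,\R^3)$ with the same trace as $\ul$, and \eqref{stab} holds for all
admissible $u$ with
\[
C=\frac{\kappa}{2(1+36\la^{2-q})},
\]
whether or not \eqref{old} is strict. In particular, the largest $\la$ satisfying
\eqref{old} is at most $\lc$.
\end{corollary}

\begin{proof}
The minimum in \eqref{old} is at most $y(q)$, so Theorem \ref{main} applies with
$\delta\geq\kappa/2$.
\end{proof}

\begin{remark}
The same proof covers any boundary map $u_F(x)=Fx$ with $\det F>0$. Let $B=A-F$.
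If $\det B<0<\det A$, then $B+sF$ is singular for some $s\in(0,1)$, so there is a
unit vector $v_1$ with $t:=|Bv_1|=s|Fv_1|<\la_3(F)$. The rest of the proof of
Lemma \ref{key} goes through with $\la_3(F)$ in place of $\la$. Identity
\eqref{char} becomes
\[
\det A-\det F=\det(A-F)+(F\cdot\cof A-A\cdot\cof F),
\]
where the last bracket is affine in $(A,\cof A)$ and vanishes at $A=F$. Therefore,
if $h'(\det F)\geq0$,
\[
I(u)-I(u_F)\geq\left(\kappa-\frac{\la_3(F)^{3-q}h'(\det F)}{y(q)}\right)
\int_\om|\nabla u-F|^q\,dx
\]
for all $u$ of finite energy with the trace of $u_F$. For the energies
\eqref{energy} and for $h'(\det F)\geq0$, this gives a criterion of the type found
in \cite{MSS99}, with an explicit constant and without (INV).
\end{remark}

\subsection{Comparison with the numerical bound}

The second term of the minimum in \eqref{old} is not explicit. Assuming two
conjectures about $M_2$ and $M_3$ that are supported by computation, and taking
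$1\leq\la\leq2$, Bevan and Deane \cite[Corollary 3.10]{BD18} reduce \eqref{old} to
\begin{equation}\label{numerical}
0\leq\la^{3-q}h'(\la^3)\leq\frac{\kappa}{2}z(q),\qquad
z(q)=(\sqrt2)^{q-3}\nu_1^{2-q},\qquad\nu_1\approx0.4501.
\end{equation}
Both assumptions can now be dropped.

\begin{corollary}
For any $\nu_1\geq0.45$, the upper bound in \eqref{new} is more than four times the
upper bound in \eqref{numerical}. In particular, \eqref{numerical} implies
\eqref{qc} for every $\la>0$.
\end{corollary}

\begin{proof}
We have $(\log y)''(q)=-1/(q(q-2))<0$, $y(2+)=2$ and $y(3)=3\sqrt3$. Hence
$y(q)\geq2^{3-q}(3\sqrt3)^{q-2}$, and
\[
\frac{y(q)}{z(q)}\geq(2\sqrt2)^{3-q}(3\sqrt3\,\nu_1)^{q-2}>2,
\]
because both bases exceed $2$. Now apply Theorem \ref{main}.
\end{proof}

Our argument bypasses the two conjectures, and also the question of whether $P$ is
quasiconvex at $\la\1$ raised in \cite{BZ16,BD18}, without deciding them. Although
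Lemma \ref{key} is sharp, we do not claim that the largest $\la$ satisfying
\eqref{new} is equal to $\lc$.

\end{document}
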